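\documentclass[a4paper]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb, mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\title{Combination of open covers via homotopy fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}

\newcommand{\enum}{\rm{(\roman*)}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\calF}{\mathcal{F}}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\gd}{gd}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\supp}{supp}
\newcommand{\catres}[1]{\cat_{\calF|_{#1}}(#1)}

\begin{document}

\begin{abstract}
  Capovilla--Li--L\"oh bounded the category~$\cat_\calF(G)$ of a group~$G$ with respect to a family~$\calF$ of subgroups by data attached to the cell stabilisers of a contractible $G$-CW-complex~$X$.
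  We give a short, self-contained proof of the general form of their theorem.
  The complex~$X$ is mapped, cell by cell, to the space of maps from~$EG$ to an iterated join.
  No blow-up of~$X$ and no auxiliary pushouts are needed.
\end{abstract}

\maketitle

\section{Introduction}
Dimension-like invariants of a discrete group~$G$ can often be estimated from an action of~$G$ on a contractible complex~$X$.
The prototype is the geometric dimension~$\gd(G)$, the least dimension of a CW-model for~$BG$.
It does not exceed the supremum of $\gd(G_\sigma)+\dim(\sigma)$, where~$\sigma$ runs through the cells of~$X$ and~$G_\sigma$ is the stabiliser of~$\sigma$.
The usual proof ``blows up'' each cell~$\sigma$ to $EG_\sigma\times\sigma$ and assembles these pieces into a model for~$EG$~\cite[Proof of Theorem~3.1]{Lueck00}.
We show that for invariants defined by open covers, this construction can be avoided.

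\subsection*{The $\calF$-category}
By a \emph{family} of subgroups of~$G$ we mean a non-empty set~$\calF$ of subgroups that contains all conjugates and all subgroups of its members.
For a subgroup~$H$ of~$G$, the members of~$\calF$ contained in~$H$ form a family~$\calF|_H$ of subgroups of~$H$.

\begin{defn}
  An open subset~$U$ of~$BG$ is an \emph{$\calF$-set} if for each~$y\in U$ the image of $\pi_1(U,y)\to\pi_1(BG,y)\cong G$ belongs to~$\calF$.
  The \emph{$\calF$-category}~$\cat_\calF(G)$ is the least~$d\in\IN$ such that~$BG$ is a union of $d+1$ $\calF$-sets, and is~$\infty$ if there is no such~$d$.
\end{defn}

This number does not depend on the CW-model for~$BG$.
For the family of amenable subgroups, it governs Gromov's vanishing theorem for simplicial volume~\cite{Gromov82}.
For the family generated by the diagonal in~$G\times G$, it is the topological complexity of~$G$~\cite{FGLO19}.

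\subsection*{Combination theorems}
Capovilla--Li--L\"oh established the next two estimates.
In both, $\calF$ is a family of subgroups of~$G$, and~$\Sigma_i$ contains one cell from each $G$-orbit of $i$-cells of a $G$-CW-complex~$X$.

\begin{thm}[{\cite[Theorem~1.3]{CLL25}}]
\label{thm:max}
  If the space~$X$ is contractible, then
  \[
    \cat_\calF(G)\le\max\Bigl\{\sup_{v\in\Sigma_0}\catres{G_v},\ \sup_{i\ge1}\,\sup_{\sigma\in\Sigma_i}\bigl(\gd(G_\sigma)+i\bigr)\Bigr\}.
  \]
\end{thm}

\begin{thm}[{\cite[Theorem~1.4]{CLL25}}]
\label{thm:sum}
  If the space~$X$ is contractible, then
  \[
    \cat_\calF(G)\le\sup_{v\in\Sigma_0}\catres{G_v}+\sum_{i\ge1}\,\sup_{\sigma\in\Sigma_i}\bigl(\catres{G_\sigma}+1\bigr).
  \]
\end{thm}

Their main theorem allows a separate choice between the two kinds of estimate in each dimension, and it also treats non-contractible complexes.
We reprove it in this generality (Theorem~\ref{thm:main}).
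For applications, we refer to~\cite{CLL25,GP26}.

\subsection*{Comparison with earlier work}
The task is to map $EG\times X$ equivariantly to a complex of small dimension with stabilisers in~$\calF$.
The proof in~\cite{CLL25} replaces $EG\times X$ by the blow-up of~$X$.
It then constructs a new target at each stage of the filtration, using $G$-pushouts and equivariant cellular approximation, and passes between maps and covers by a result on equivariant nerves~\cite[Lemma~7.6]{CLM22}.

We fix the targets~$J_0\subset J_1\subset\cdots$ in advance and move the factor~$EG$ to the other side, looking for a $G$-map $X\to\Map(EG,J_d)$.
This is an extension problem over the given cells of~$X$, and each cell~$\sigma$ asks only for one sphere in $\Map(EG,J_d)^{G_\sigma}$ to be filled.
The model for~$EG_\sigma$ can be changed inside this fixed point space without regard to the other cells.
This is why the blow-up disappears.

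The ingredients are classical.
The spaces~$J_d$ are Milnor joins~\cite{Milnor56}.
Lemma~\ref{lem:covers} is a case of Schwarz's join criterion for the genus of a fibration~\cite{Schwarz66}, which appears in equivariant form for families generated by one subgroup in~\cite{FGLO19,BCE22}.
Extending sections by means of the connectivity of joins also goes back to Schwarz, and Dranishnikov--Sadykov~\cite{DS19} use fibrewise joins to study free products.
Espinosa Baro--Mescher~\cite{EM26} use the $G$-set~$T$ below and obstruction theory to decide when the $\calF$-category is maximal.
The induction over dimensions is shared with~\cite{CLL25}, and the two cases of Lemma~\ref{lem:fill} correspond to those of~\cite[Lemma~2.4]{CLL25}, the second of which also rests on a join.
What is new here is the passage to homotopy fixed points and the resulting shortening of the argument.
None of the results just mentioned is assumed in the proof.

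\section{Combination of open covers via joins}
We fix a group~$G$, a family~$\calF$ of subgroups of~$G$, and a contractible free $G$-CW-complex~$EG$.
Products and mapping spaces are formed among compactly generated spaces, so that products of CW-complexes are CW-complexes and the exponential law holds~\cite{Steenrod67}.
The supremum of the empty set is~$0$.

\begin{defn}
  Let $T\coloneqq\coprod_{F\in\calF}G/F$.
  For~$d\in\IN$, let~$J_d$ be the join of $d+1$ copies of the discrete $G$-set~$T$.
  Explicitly, $J_d$ is the simplicial complex, with the weak topology, whose vertices are the pairs $(s,j)\in T\times\{0,\ldots,d\}$ and whose simplices are the sets of vertices with pairwise different \emph{colours}~$j$.
  We put
  \[
    M_d\coloneqq\Map(EG,J_d),\qquad (g\varphi)(e)\coloneqq g\cdot\varphi(g^{-1}e).
  \]
\end{defn}

We have $J_d\subset J_{d+1}$ and $M_d\subset M_{d+1}$.
For a subgroup~$H$ of~$G$, the fixed point space~$M_d^H$ is the space $\Map_H(EG,J_d)$ of $H$-maps, that is, the space of homotopy fixed points of~$H$ in~$J_d$.

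A subgroup of~$G$ fixes a point of~$T$ if and only if it lies in~$\calF$.
Since~$G$ preserves colours, an element that preserves a simplex fixes its vertices.
So~$J_d$ is a $d$-dimensional $G$-CW-complex with stabilisers in~$\calF$.

Moreover, $J_d$ is $(d-1)$-connected.
Indeed, $J_0=T$ is non-empty and discrete, and for~$d\ge1$ the complex~$J_d$ is a union of cones with common base~$J_{d-1}$.
Collapsing one cone leaves a wedge of suspensions of~$J_{d-1}$.
By induction, $J_d$ has the homotopy type of a wedge of $d$-spheres.

The first lemma says when~$M_d^H$ is non-empty.

\begin{lem}
\label{lem:covers}
  For every subgroup~$H$ of~$G$ and every~$d\in\IN$, we have $\catres{H}\le d$ if and only if $M_d^H\neq\emptyset$.
  \begin{proof}
    The projection $p\colon EG\to B\coloneqq H\backslash EG$ is the universal covering of a model for~$BH$.
    Let~$U\subset B$ be open.
    The path components of~$p^{-1}(U)$ are open, and their stabilisers in~$H$ are the conjugates of the images of the maps $\pi_1(U,y)\to\pi_1(B,y)\cong H$ with~$y\in U$.
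    Hence~$U$ is an $\calF|_H$-set if and only if each of these stabilisers fixes a point of~$T$, that is, if and only if there is a locally constant $H$-map $p^{-1}(U)\to T$.

    Suppose that~$B$ is covered by $\calF|_H$-sets $U_0,\ldots,U_d$, with corresponding maps $s_j\colon p^{-1}(U_j)\to T$.
    As CW-complexes are paracompact, there is a partition of unity~$(t_j)_j$ on~$B$ with $\supp(t_j)\subset U_j$.
    Omitting terms with coefficient~$0$, we set
    \[
      \varphi(e)\coloneqq\sum_{j=0}^d t_j(p(e))\cdot\bigl(s_j(e),j\bigr)\in J_d.
    \]
    This map is $H$-equivariant.
    It is continuous because locally it takes values in one simplex and has continuous coordinates.
    Thus $\varphi\in M_d^H$.

    Conversely, let $\varphi\in M_d^H$.
    The open stars of the vertices of colour~$j$ are pairwise disjoint, so their union~$V_j$ has a locally constant $G$-map to~$T$.
    The open sets~$\varphi^{-1}(V_j)$ are $H$-invariant, cover~$EG$, and have locally constant $H$-maps to~$T$.
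    Their images under~$p$ are $d+1$ $\calF|_H$-sets covering~$B$.
  \end{proof}
\end{lem}

The second lemma fills spheres in~$M_d^H$.

\begin{lem}
\label{lem:fill}
  Let~$H$ be a subgroup of~$G$, and let $a,d,i\in\IN$ with $a\le d$ and $i\ge1$.
  Assume one of the following:
  \begin{enumerate}[label=\enum]
    \item\label{item:max} $\gd(H)+i\le d$;
    \item\label{item:sum} $a+\catres{H}+1\le d$.
  \end{enumerate}
  Then every map $S^{i-1}\to M_a^H$ extends to a map $D^i\to M_d^H$.
  \begin{proof}
    (i) We show that all maps $S^{i-1}\to M_d^H$ are null-homotopic.
    Let~$E$ be a model for~$EH$ of dimension~$\gd(H)$.
    Since~$EG$ is also a model for~$EH$, the two are $H$-homotopy equivalent, and so $M_d^H\simeq\Map_H(E,J_d)$.
    A map from~$S^{i-1}$ to the latter space is an $H$-map $E\times S^{i-1}\to J_d$.
    It extends equivariantly over $E\times D^i$, one orbit of cells at a time, because these cells are free of dimension at most~$d$ and~$J_d$ is $(d-1)$-connected.

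    (ii) We show that the inclusion $M_a^H\to M_d^H$ is null-homotopic.
    Lemma~\ref{lem:covers} provides an $H$-map $EG\to J_{d-a-1}$.
    Raising all colours by~$a+1$ turns it into an $H$-map $\psi\colon EG\to J'$, where $J'\subset J_d$ is spanned by the vertices of colour greater than~$a$.
    Any simplex of~$J_a$ and any simplex of~$J'$ together span a simplex of~$J_d$.
    Hence $(x,y,t)\mapsto(1-t)x+ty$ defines a $G$-map $J_a\times J'\times[0,1]\to J_d$; it is continuous since it is so on each closed cell.
    The required null-homotopy is
    \[
      (\varphi,t)\mapsto(1-t)\varphi+t\psi.\qedhere
    \]
  \end{proof}
\end{lem}

For a $G$-CW-complex~$Z$, let~$\cat^G_\calF(Z)$ be the infimum of the dimensions of those $G$-CW-complexes with stabilisers in~$\calF$ that receive a $G$-map from~$Z$.
We can now state and prove the general combination theorem.

\begin{thm}[{\cite[Theorem~2.6]{CLL25}}]
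\label{thm:main}
  Let~$X$ be a $G$-CW-complex of dimension~$n\in\IN$, let~$\Sigma_i$ contain one cell from each $G$-orbit of $i$-cells, and let $I\subset\IN_{\ge1}$.
  Define $d_0\coloneqq\sup_{v\in\Sigma_0}\catres{G_v}$ and, for~$i\ge1$,
  \[
    d_i\coloneqq
    \begin{cases}
      \max\bigl\{d_{i-1},\,\sup_{\sigma\in\Sigma_i}\bigl(\gd(G_\sigma)+i\bigr)\bigr\} & \text{if } i\in I,\\
      d_{i-1}+\sup_{\sigma\in\Sigma_i}\bigl(\catres{G_\sigma}+1\bigr) & \text{if } i\notin I.
    \end{cases}
  \]
  Then $\cat^G_\calF(EG\times X)\le d_n$ for the diagonal action.
  If the space~$X$ is contractible, then also $\cat_\calF(G)\le d_n$.
  \begin{proof}
    We may assume $d_0\le\cdots\le d_n<\infty$.
    We construct $G$-maps $f_i\colon X^{(i)}\to M_{d_i}$ on the skeleta of~$X$.
    For each~$v\in\Sigma_0$, Lemma~\ref{lem:covers} gives a point $\varphi_v\in M_{d_0}^{G_v}$, and we set $f_0(gv)\coloneqq g\varphi_v$.

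    Suppose that~$f_{i-1}$ has been constructed, and let~$\sigma\in\Sigma_i$.
    The attaching map of~$\sigma$ takes values in the $G_\sigma$-fixed points, so its composition with~$f_{i-1}$ is a map $S^{i-1}\to M_{d_{i-1}}^{G_\sigma}$.
    This extends to a map $\beta_\sigma\colon D^i\to M_{d_i}^{G_\sigma}$, by case~\ref{item:max} of Lemma~\ref{lem:fill} if~$i\in I$ and by case~\ref{item:sum} if~$i\notin I$.
    The maps
    \[
      G/G_\sigma\times D^i\to M_{d_i},\qquad (gG_\sigma,x)\mapsto g\beta_\sigma(x)
    \]
    extend~$f_{i-1}$ to the desired $G$-map~$f_i$.

    Now $(e,x)\mapsto f_n(x)(e)$ is a $G$-map $EG\times X\to J_{d_n}$, which proves the first claim.
    If~$X$ is contractible, then there is a $G$-map $u\colon EG\to X$, because~$EG$ is free.
    The map $e\mapsto f_n(u(e))(e)$ is then a point of~$M_{d_n}^G$, and Lemma~\ref{lem:covers} gives $\cat_\calF(G)\le d_n$.
  \end{proof}
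\end{thm}

\begin{proof}[Proof of Theorems~\ref{thm:max} and~\ref{thm:sum}]
  Both bounds are infinite if~$X$ has infinite dimension.
  Otherwise, take $I=\IN_{\ge1}$ and $I=\emptyset$, respectively, in Theorem~\ref{thm:main}.
\end{proof}

\begin{rem}
  The proof treats each orbit of cells separately, so the case of Lemma~\ref{lem:fill} may be chosen orbit by orbit.
  Therefore, Theorem~\ref{thm:main} remains true with~$d_n$ replaced by~$d'_n$, where $d'_0\coloneqq d_0$ and
  \[
    d'_i\coloneqq\max\Bigl\{d'_{i-1},\ \sup_{\sigma\in\Sigma_i}\min\bigl\{\gd(G_\sigma)+i,\ d'_{i-1}+\catres{G_\sigma}+1\bigr\}\Bigr\}.
  \]
  By induction, $d'_i\le d_i$ for all~$i$ and every choice of~$I$.
\end{rem}

\begin{thebibliography}{FGLO19}

\bibitem[BCE22]{BCE22}
Z.~B{\l}aszczyk, J.~Carrasquel-Vera, and A.~Espinosa~Baro.
\newblock On the sectional category of subgroup inclusions and Adamson cohomology theory.
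\newblock {\em J.~Pure Appl.\ Algebra}, 226(6):106959, 2022.

\bibitem[CLL25]{CLL25}
P.~Capovilla, K.~Li, and C.~L\"oh.
\newblock Combination of open covers with $\pi_1$-constraints.
\newblock Preprint, arXiv:2505.04292, 2025.

\bibitem[CLM22]{CLM22}
P.~Capovilla, C.~L\"oh, and M.~Moraschini.
\newblock Amenable category and complexity.
\newblock {\em Algebr.\ Geom.\ Topol.}, 22(3):1417--1459, 2022.

\bibitem[DS19]{DS19}
A.~Dranishnikov and R.~Sadykov.
\newblock The topological complexity of the free product.
\newblock {\em Math.~Z.}, 293(1-2):407--416, 2019.

\bibitem[EM26]{EM26}
A.~Espinosa~Baro and S.~Mescher.
\newblock On open covers of aspherical spaces satisfying $\pi_1$-constraints and bounded Adamson cohomology.
\newblock Preprint, arXiv:2610.07932, 2026.

\bibitem[FGLO19]{FGLO19}
M.~Farber, M.~Grant, G.~Lupton, and J.~Oprea.
\newblock Bredon cohomology and robot motion planning.
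\newblock {\em Algebr.\ Geom.\ Topol.}, 19(4):2023--2059, 2019.

\bibitem[GP26]{GP26}
I.~Gkeneralis and S.~Prassidis.
\newblock Combination theorems and the Farrell--Jones conjecture for graph products of pairs.
\newblock Preprint, arXiv:2611.03847, 2026.

\bibitem[Gro82]{Gromov82}
M.~Gromov.
\newblock Volume and bounded cohomology.
\newblock {\em Inst.\ Hautes \'Etudes Sci.\ Publ.\ Math.}, (56):5--99, 1982.

\bibitem[L{\"u}c00]{Lueck00}
W.~L{\"u}ck.
\newblock The type of the classifying space for a family of subgroups.
\newblock {\em J.~Pure Appl.\ Algebra}, 149(2):177--203, 2000.

\bibitem[Mil56]{Milnor56}
J.~Milnor.
\newblock Construction of universal bundles,~II.
\newblock {\em Ann.\ of Math.~(2)}, 63:430--436, 1956.

\bibitem[Sch66]{Schwarz66}
A.~S. Schwarz.
\newblock The genus of a fiber space.
\newblock {\em Amer.\ Math.\ Soc.\ Transl.\ Ser.~2}, 55:49--140, 1966.

\bibitem[Ste67]{Steenrod67}
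N.~E. Steenrod.
\newblock A convenient category of topological spaces.
\newblock {\em Michigan Math.~J.}, 14:133--152, 1967.

\end{thebibliography}

\end{document}
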